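# Second-Order Asymptotics for Quantum Channel Simulation in Diamond Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order asymptotics of the quantum reverse Shannon theorem in diamond distance, for every finite-dimensional channel. When $n$ copies of a channel of entanglement-assisted capacity $C$ are simulated with $nC+b\sqrt n$ nats of classical communication, the optimal distortion converges to a single-letter limit. This limit is the distance from a Gaussian state of finitely many bosonic modes to the states in which one quadrature is at most $b$. Unlike in the classical case, the dispersion does not determine it. It is the Gaussian tail for classical channels, the square root of that tail for extreme channels, and can lie strictly between the two. The proof expands the non-signaling meta-converse and rounds it to an entanglement-assisted code. In particular, the two kinds of assistance agree to second order.

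## 1 Introduction

With free entanglement, a quantum channel $\mathcal N$ can be simulated by classical communication at the rate of its entanglement-assisted capacity $C$ [1–3]. The standard error criterion in this theorem is the diamond distance, which tests the simulation on all inputs. For classical channels, the correction of order $\sqrt n$ is known and is given by the Gaussian approximation [4]. For quantum channels, the expansion is known in the moderate deviation regime [5], and the second order is stated as open in [6].

There are two obstacles. The usual reduction to i.i.d. inputs multiplies the distortion by a polynomial in $n$, which destroys a constant-error estimate. Moreover, passing from fidelity to trace distance loses a square root, which changes the second-order term.

In this paper, we solve the problem in diamond distance. For every channel with $C>0$ and every $b\neq0$, we prove (see Theorem 14)

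$$
\lim_{n\to\infty}\epsilon^{\rm EA}\big(\lfloor e^{nC+b\sqrt n}\rfloor,\mathcal N^{\otimes n}\big)
=\lim_{n\to\infty}\epsilon^{\rm NS}\big(\lfloor e^{nC+b\sqrt n}\rfloor,\mathcal N^{\otimes n}\big)
=\sup_{\rho\in\Pi}\Psi_\rho(b). \tag{1}
$$

Here $\epsilon^{\rm EA}$ and $\epsilon^{\rm NS}$ are the minimal distortions with entanglement and non-signaling assistance, and $\Pi$ is the set of capacity-achieving input states. The function $\Psi_\rho$ is built from one copy of the channel (Definition 3). The case $b=0$ is included when the dispersions $v_\rho$ are bounded away from zero. For $v_\rho>0$,

$$
\Phi(-b/\sqrt{v_\rho})\le\Psi_\rho(b)\le\sqrt{\Phi(-b/\sqrt{v_\rho})}, \tag{2}
$$

and we characterize equality on each side. Classical channels attain the lower bound. Extreme channels, such as amplitude damping, attain the upper bound. We also give a qubit channel for which both inequalities are strict.

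The position of $\Psi_\rho$ in this interval depends on what the environment learns about the information density. Only the environment observables whose mean is independent of the input count. The others can be masked by a broad superposition of i.i.d. inputs, and such superpositions are the inputs used in our converse.

Our strategy is that of Oufkir, Cao, Cheng and Berta [7], who obtained the exponents of classical channel simulation by expanding the non-signaling meta-converse and then rounding. Their expansion rests on the method of types. We replace it by a central limit theorem that holds in operator norm, hence for all inputs at once.

Section 2 defines the task and the limit function. Section 3 expands the meta-converse, Section 4 carries out the rounding, and Section 5 concludes. Three supporting proofs are in the appendices.

### 1.1 Related Works

The meta-converse for quantum channel simulation is due to [8], and its rounding is studied in [9]. The rounding statement we use comes from [6] and is based on convex splitting [10]. Error exponents in purified distance were obtained in [11]. For the dual task of entanglement-assisted coding, [12] proved second-order achievability, with a matching converse for covariant channels.

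For i.i.d. states, hypothesis testing and smoothing in purified distance have Gaussian second-order terms [13, 14]. So do soft covering and privacy amplification in trace distance [15]. Exponents for trace-distance errors are studied in [16]. These works do not determine the constant-error diamond distortion, and Proposition 4 shows that the dispersion alone cannot.

Several of our tools have precedents. The bosonic limit of fluctuations is the quantum central limit theorem [17], which also underlies local asymptotic normality [18]. Limits of tensor powers in Fock space appear in [19], and the norm calculus for permutation-invariant observables in [20]. Truncating a likelihood ratio through the eigenbases of two states goes back to [14].

### 1.2 Notations

- Logarithms are natural, and logarithms of operators are taken on their supports. The standard normal distribution function is $\Phi$. The set of states on $A$ is $\mathcal D(A)$.
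- An operator $Z:A\to BE$ is identified with the vector $\sum_j|j\rangle_R\otimes Z|j\rangle$, so that $\langle Z,Z'\rangle=\operatorname{tr}Z^\dagger Z'$. Its marginal on $RB$ is the Choi operator $J(Z)$ of the map $\operatorname{tr}_EZ(\cdot)Z^\dagger$. Unless $Z$ is being treated as a vector, $\|Z\|$ is its operator norm.
- For $f\in C_c^\infty(\mathbb R)$ we write $f(x)=\int\hat f(t)e^{itx}dt$. We also put $\kappa(x)=\min\{1,x^{-1/2}\}$, so that $\kappa(aa^\dagger)a$ is a contraction for every bounded $a$.
- The bosonic Fock space $\mathcal F(\mathfrak h)$ over a finite-dimensional space $\mathfrak h$ is the closed span of vectors $e(z)$ with $\langle e(z),e(z')\rangle=e^{\langle z,z'\rangle}$. Its vacuum is $\Omega=e(0)$. The Weyl unitaries $U(h)=e^{i\varphi(h)}$ satisfy
$$U(h)e(z)=e^{-\|h\|^2/2+i\langle h,z\rangle}e(z+ih),\qquad U(h)U(k)=e^{-i\operatorname{Im}\langle h,k\rangle}U(h+k).$$
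In the vacuum, $\varphi(h)$ is a centered Gaussian of variance $\|h\|^2$.
- For a real subspace $\mathcal K\subseteq\mathfrak h$, the von Neumann algebra generated by $U(\mathcal K)$ is $\mathcal W(\mathcal K)$, and $\mathcal K'=\{h:\operatorname{Im}\langle h,k\rangle=0\ \forall k\in\mathcal K\}$. By Araki [21], $\mathcal W(\mathcal K)'=\mathcal W(\mathcal K')$, and $\mathcal W(\mathcal K)\Omega$ is dense in $\mathcal F(\mathcal K+i\mathcal K)$.
- By Kaplansky's density theorem [22], every contraction in $\mathcal W(\mathcal K)$, and every row contraction over it, is a strong\* limit of contractions whose entries are linear combinations of the $U(k)$, $k\in\mathcal K$.

## 2 Channel Simulation and the Limiting Distortion

Let $\mathcal N$ be a channel from $A$ to $B$. A code of size $M$ is assisted in one of two ways.

- In the entanglement-assisted scenario, the sender measures the input together with her share of an arbitrary entangled state, and sends the outcome $m\in\{1,\dots,M\}$. The receiver applies to his share a channel that depends on $m$.
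- In the non-signaling scenario, a code is a family of completely positive maps $\mathcal T_{m|m'}$ from $A$ to $B$, where $m$ is sent and $m'$ is received. We require that $\sum_m\mathcal T_{m|m'}=\operatorname{tr}[\cdot]\,\sigma_{m'}$ for states $\sigma_{m'}$, and that $\operatorname{tr}\circ\mathcal T_{m|m'}$ is independent of $m'$. The simulated channel is $\sum_m\mathcal T_{m|m}$.

The infima of $\frac12\|\mathcal N-\tilde{\mathcal N}\|_\diamond$ over the simulated channels $\tilde{\mathcal N}$ are denoted $\epsilon^{\rm EA}(M,\mathcal N)$ and $\epsilon^{\rm NS}(M,\mathcal N)$.

The *cost* of a completely positive map with Choi operator $J$ is $\min\{\operatorname{tr}S:J\le 1_R\otimes S\}$. The cost of $Z:A\to BE$ is the cost associated with $J(Z)$. The meta-converse $\epsilon^{\rm MC}(\lambda,\mathcal N)$ is the infimum of $\frac12\|\mathcal N-\tilde{\mathcal N}\|_\diamond$ over channels of cost at most $\lambda$.

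**Proposition 1** (Meta-converse [8, 9]). *It holds that $\epsilon^{\rm MC}(M,\mathcal N)\le\epsilon^{\rm NS}(M,\mathcal N)\le\epsilon^{\rm EA}(M,\mathcal N)$.*

*Proof.* Entanglement-assisted codes are non-signaling. For a non-signaling code, $\sum_m\mathcal T_{m|m}$ is dominated in the completely positive order by $\sum_{m,m'}\mathcal T_{m|m'}=\operatorname{tr}[\cdot]\sum_{m'}\sigma_{m'}$, whose cost is $M$. ∎

The receiver can map his output into the support of $\mathcal N(1)$ without increasing the distortion, so we assume $\mathcal N(1)>0$. Let $V:A\to BE$ be a minimal Stinespring isometry, with complementary channel $\mathcal N^c$. Then $\mathcal N^c(1)>0$. Put

$$I(\rho)=H(\rho)+H(\mathcal N(\rho))-H(\mathcal N^c(\rho)),\qquad C=\max_\rho I(\rho),$$

and let $\Pi$ be the set of maximizers. We assume $C>0$ throughout. For $\rho\in\Pi$, write $\sigma=\mathcal N(\rho)$ and $\tau=\mathcal N^c(\rho)$, and let $A_\rho$ and $E_\rho$ be the supports of $\rho$ and $\tau$.

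**Lemma 2.** *The map $\mathcal N^c$ is injective on $\Pi$. For each $\rho\in\Pi$, we have $\sigma>0$, and $V$ maps $A_\rho^\perp$ into $B\otimes E_\rho^\perp$. Moreover, there are commuting operators $\rho^\circ>0$ and $K\le C1$ on $A$, which restrict to $\rho$ and $C1$ on $A_\rho$, such that*

$$V^\dagger\big(\log\mathcal N^c(\rho^\circ)-\log\sigma\big)V=\log\rho^\circ+K. \tag{3}$$

The proof is in Appendix A. We can now define the limit.

**Definition 3.** For $\rho\in\Pi$, let $\psi=V\sqrt\rho$, $\omega=J(\psi)$ and $\gamma=\rho^T\otimes\sigma$, with $R\cong A_\rho$. Define

$$
\begin{aligned}
\mathfrak h_\rho&=\{Z:A_\rho\to BE_\rho\mid V^\dagger Z=0\},\\
\mathcal Y_\rho&=\{Y=Y^\dagger\text{ on }E_\rho\mid V^\dagger YV=0\},\qquad \mathcal K_\rho=\{Y\psi:Y\in\mathcal Y_\rho\},\\
w_\rho&=(\log\omega-\log\gamma-C)\psi=(\log\tau-\log\sigma-C)V\sqrt\rho-V\sqrt\rho\log\rho .
\end{aligned}
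$$

By (3), $w_\rho\in\mathfrak h_\rho$. Also $w_\rho\in\mathcal K_\rho'$, since observables on $RB$ and on $E$ commute. Its squared length $v_\rho$ is the relative entropy variance of $\omega$ and $\gamma$, that is, the dispersion of [12]. On $\mathcal F(\mathfrak h_\rho)$, let $L=\varphi(w_\rho)$ and $P_b=1\{L\le b\}$. We set

$$\Psi_\rho(b)=\sup\big\{\langle\Omega,T\Omega\rangle-\|P_bTP_b\|:\ T\in\mathcal W(\mathcal K_\rho)',\ 0\le T\le1\big\},\qquad \Psi(b)=\sup_{\rho\in\Pi}\Psi_\rho(b). \tag{4}$$

When $P_b\ne0$, minimax duality identifies $\Psi_\rho(b)$ with the trace distance, on the algebra $\mathcal W(\mathcal K_\rho)'$, from the vacuum to the states supported on $\{L\le b\}$.

**Proposition 4.** *Let $q=\|(1-P_b)\Omega\|^2$, which equals $\Phi(-b/\sqrt{v_\rho})$ if $v_\rho>0$.*

1. *We have $q\le\Psi_\rho(b)\le\sqrt q$. The function $\Psi$ is non-increasing, with limits $1$ and $0$ at $-\infty$ and $+\infty$. It is continuous at every $b\neq0$, and also at $0$ if $\inf_\Pi v_\rho>0$.*
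2. *Let $v_\rho>0$. Then $\Psi_\rho(b)=q$ if and only if $\omega$ commutes with $\gamma$.*
3. *Let $v_\rho>0$. Then $\Psi_\rho(b)=\sqrt q$ if and only if $w_\rho\perp\mathcal K_\rho$. This holds if $\mathcal N$ is an extreme channel, and fails if its Choi operator is positive definite.*

The proof is in Appendix B.

**Remark 5.** For a qubit input, $\Pi$ is a single point. Otherwise the concave function $I$, which is real analytic inside the Bloch ball, would equal $C$ on a whole chord, although it vanishes on pure states.

Now let $\mathcal N$ measure a qubit in the computational basis and prepare $\frac12(1+\frac12\mathsf Z\pm\frac12\mathsf X)$, where $\mathsf X,\mathsf Z$ are Pauli matrices. By symmetry the maximizer is $1/2$. The Choi operator is positive definite, and the two outputs do not commute with their average. Hence both inequalities in (2) are strict for every $b$.

## 3 Second-Order Expansion of the Meta-Converse

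Both directions use one limit theorem. Let $V:A\to D$ be any isometry between finite-dimensional spaces, and let $\mathfrak h=\{Z:A\to D\mid V^\dagger Z=0\}$.

**Definition 6** (Symbols). A sequence $Z_n=z_n^{\otimes n}$ is *elementary* if

$$\sqrt n\,(z_n-V)\to Z'\qquad\text{and}\qquad n(V^\dagger z_n-1)\to Q$$

for some operators $Z'$ and $Q$. Its *symbol* is the continuous function $\mathbf Z(\rho)=e^{\operatorname{tr}\rho Q}\,e(Z'\sqrt\rho)$ from $\mathcal D(A)$ to $\mathcal F(\mathfrak h)$. In particular, $V^{\otimes n}$ has symbol $\Omega$. Symbols of finite linear combinations are defined by linearity.

In general, we write $Z_n\rightsquigarrow\mathbf Z$ if there are such combinations $Z^0_n$ that make both $\limsup_n\|Z_n-Z_n^0\|$ and $\sup_\rho\|\mathbf Z(\rho)-\mathbf Z^0(\rho)\|$ arbitrarily small.

For a bounded sequence of operators $a_n$ on $D^{\otimes n}$ and a bounded family $\mathbf a(\rho)$ on $\mathcal F(\mathfrak h)$, we write $a_n\rightsquigarrow\mathbf a$ if $Z_n\rightsquigarrow\mathbf Z$ implies $a_nZ_n\rightsquigarrow\mathbf a\mathbf Z$ and $a_n^\dagger Z_n\rightsquigarrow\mathbf a^\dagger\mathbf Z$. It suffices to check this on elementary sequences.

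**Lemma 7** (Symbol calculus).

**(a)** *If $Z_n$ is a finite column of sequences with symbols, then $\lim_n\|Z_n\|=\max_\rho\|\mathbf Z(\rho)\|$.*

**(b)** *The relation $a_n\rightsquigarrow\mathbf a$ respects sums, products, adjoints, and continuous functions of self-adjoint elements.*

**(c)** *If $Y=Y^\dagger$ and $V^\dagger YV=0$, then $(e^{iY/\sqrt n})^{\otimes n}\rightsquigarrow U(YV\sqrt\rho)$. If $u_n\to1$ are unitaries with $u_nV=V$, then $u_n^{\otimes n}\rightsquigarrow1$.*

**(d)** *Let $Z_{n,t}\rightsquigarrow\mathbf Z_t$ be uniformly bounded and continuous in $t$, with $t\mapsto\mathbf Z_t$ continuous in the supremum norm. Then $\int\hat f(t)Z_{n,t}\,dt\rightsquigarrow\int\hat f(t)\mathbf Z_t\,dt$.*

**(e)** *For an open cover of $\mathcal D(A)$, there are finitely many continuous $\chi_k\ge0$ with $\sum_k\chi_k=1$, each supported in one member of the cover, and contractions $\chi_{k,n}$ on $A^{\otimes n}$, such that $Z_n\rightsquigarrow\mathbf Z$ implies $Z_n\chi_{k,n}\rightsquigarrow\chi_k\mathbf Z$.*

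**(f)** *Let $D=BE$. For an open cover of $\mathcal D(E)$, there are finitely many continuous $g_k\ge0$ with $\sum_kg_k^2=1$, each supported in one member of the cover, and operators $g_{k,n}$ on $E^{\otimes n}$, such that $\sum_kg_{k,n}g_{k,n}^\dagger=1$ and $g_{k,n}\rightsquigarrow g_k(\mathcal N^c(\rho))$.*

The proof is in Appendix C.

### 3.1 Achievability for the Meta-Converse

**Proposition 8.** *For all $b'<b$,*

$$\limsup_{n\to\infty}\epsilon^{\rm MC}(e^{nC+b\sqrt n},\mathcal N^{\otimes n})\le\Psi(b').$$

We apply Lemma 7 to the Stinespring isometry. Call a sequence *cheap* if it has a symbol and, for some $b_0<b$, its cost is at most $e^{nC+b_0\sqrt n}$ for large $n$. If $c$ acts on the environment and $a$ on the input, then

$$J(Z_1+Z_2)\le2J(Z_1)+2J(Z_2),\qquad J(cZ)\le\|c\|^2J(Z),\qquad J(Za)=a^TJ(Z)\bar a.$$

So cheap sequences form a linear space. This space is stable under environment operators that have symbols, and under the $\chi_{k,n}$. The first lemma supplies enough cheap sequences.

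**Lemma 9.**

1. *For $\rho\in\Pi$ and $f\in C_c^\infty$ supported in $(-\infty,b)$, some cheap sequence has a symbol whose value at $\rho$ is $f(L)\Omega$.*
2. *For $\rho\notin\Pi$, some cheap sequence has a symbol whose value at $\rho$ is $\Omega$.*

*Proof.* Let $\rho^\circ>0$, let $K$ be Hermitian and commute with $\rho^\circ$, and let $\sigma>0$ be a state on $B$. Put $\tau^\circ=\mathcal N^c(\rho^\circ)$ and

$$\mathcal L(Z)=(\log\tau^\circ-\log\sigma)Z-Z(\log\rho^\circ+K).$$

This map is self-adjoint. Let $\mathcal L_n$ be the sum of its copies on $n$ tensor factors. We claim that for $m\ge1$ and $f$ supported in $(-\infty,a]$, the operator

$$Z_n=f(\mathcal L_n/m)V^{\otimes n}=\int\hat f(t)\,(e^{it\mathcal L/m}V)^{\otimes n}dt \tag{5}$$

has cost at most $c_f\|e^K\|^ne^{am}$, where $c_f$ depends only on $f$.

To see this, put $\|Z\|_\flat=\|J(Z)\|^{1/2}=\|\operatorname{tr}_BZZ^\dagger\|^{1/2}$. This is the operator norm of $Z$ viewed as a matrix across the cut $RB:E$. It is multiplicative on tensor products. It is invariant under $e^{it\mathcal L}$, which acts by separate unitaries on $R$, $B$ and $E$. The operator $S=(\tau^\circ)^{-1/2}V(\rho^\circ)^{1/2}e^{K/2}$ satisfies

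$$\|S\|_\flat^2=\|(\tau^\circ)^{-1/2}\mathcal N^c(\rho^\circ e^K)(\tau^\circ)^{-1/2}\|\le\|e^K\|,\qquad e^{\mathcal L/2}S=\sigma^{-1/2}V.$$

With $G(x)=f(x/m)e^{x/2}$, it follows that

$$\|(\sigma^{-1/2})^{\otimes n}Z_n\|_\flat^2=\|G(\mathcal L_n)S^{\otimes n}\|_\flat^2\le\|\hat G\|_1^2\,\|e^K\|^n .$$

The left side bounds the cost. By Cauchy–Schwarz and Plancherel, $\|\hat G\|_1^2\le\frac12(\|G\|_2^2+\|G'\|_2^2)\le c_fe^{am}$. This proves the claim.

For part 1, take $\sigma$, $\rho^\circ$ and $K$ from Lemma 2, and $m=\sqrt n$. Then (5) has the required cost. By (3), $W=\mathcal L(V)$ satisfies $V^\dagger W=0$, and consequently $V^\dagger\mathcal L(W)=W^\dagger W$. So $(e^{it\mathcal L/\sqrt n}V)^{\otimes n}$ is elementary, with $Z'=itW$ and $Q=-t^2W^\dagger W/2$. Its symbol at $\rho'$ is $U(tW\sqrt{\rho'})\Omega$. Since $W\sqrt\rho=w_\rho$, Lemma 7(d) gives part 1.

For part 2, take $\rho^\circ=(1-\theta)\rho+\theta\,1/|A|$, $\sigma=\mathcal N(\rho^\circ)$, $K=0$ and $m=n$. Then $(e^{it\mathcal L/n}V)^{\otimes n}$ is elementary, with $Z'=0$ and $Q=itV^\dagger\mathcal L(V)$. So the symbol of (5) at $\rho$ is $f(\mu)\Omega$, where

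$$
\begin{aligned}
\mu=\operatorname{tr}\rho V^\dagger\mathcal L(V)&=I(\rho)+D(\rho\|\rho^\circ)+D(\mathcal N(\rho)\|\sigma)-D(\mathcal N^c(\rho)\|\tau^\circ)\\
&\le I(\rho)-2\log(1-\theta).
\end{aligned}
$$

For small $\theta$ we have $\mu<C$. Choose $f$ with $f(\mu)=1$ and support in $(-\infty,C)$. ∎

The second lemma converts (4) into a decomposition of the vacuum.

**Lemma 10.** *Let $\rho\in\Pi$, $\mathcal E=\mathcal W(\mathcal K_\rho)$ and $\eta>0$. There are finite columns $x,x'$ of vectors in $\mathcal F(\mathfrak h_\rho)$, with the entries of $x$ in the range of $P_{b'}$, and a row contraction $c$ over $\mathcal E$, such that*

$$\|x\|^2<1+\eta,\qquad\|x'\|^2<\Psi(b')+\eta,\qquad\|\Omega-c(x\oplus x')\|<\eta. \tag{6}$$

*Proof.* Let $\vartheta$ range over the normal positive functionals on $\mathcal E'$ with $\vartheta(1)\le1$ and $\vartheta(1-P_{b'})=0$. Then $\sup_\vartheta\vartheta(T)=\|P_{b'}TP_{b'}\|$ for $T\ge0$. The tests in (4) form a weak\* compact convex set, so Sion's theorem [23] gives a $\vartheta$ with

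$$\sup_T\,\big(\langle\Omega,T\Omega\rangle-\vartheta(T)\big)<\Psi(b')+\eta .$$

By the Jordan decomposition, $\langle\Omega,\cdot\,\Omega\rangle\le\vartheta+\Delta$ for a normal $\Delta\ge0$ with $\Delta(1)<\Psi(b')+\eta$. Write $\vartheta$ and $\Delta$ as countable sums of vector functionals, with vectors $x_j$ and $x_j'$. The $x_j$ lie in the range of $P_{b'}$.

The map $(ax_j,ax_j')_j\mapsto a\Omega$, for $a\in\mathcal E'$, is then a well-defined contraction. Extend it by zero on the orthogonal complement of its domain. It intertwines the actions of $\mathcal E'$, so it is a row with entries in $\mathcal E''=\mathcal E$. It sends $x\oplus x'$ to $\Omega$. Truncating the columns gives (6). ∎

*Proof of Proposition 8.* Fix $\eta\in(0,1)$. We consider triples $(c_n,X_n,X_n')$ of sequences with symbols, where $c_n$ is a row contraction with entries acting on $E^{\otimes n}$, $X_n$ is a cheap column, and $X_n'$ is a column. Call the triple *good at $\rho$* if the values of its symbols at $\rho$ satisfy the three inequalities (6). This is an open condition on $\rho$.

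**Step 1: one row for each environment state.** Fix $\tau\in\mathcal N^c(\mathcal D(A))$, and call $\{\rho':\mathcal N^c(\rho')=\tau\}$ its fibre. We find a single row $c_n$ that can be completed to a good triple at each point of the fibre.

If the fibre misses $\Pi$, take $c_n=(1,0)$, $X_n'=0$, and $X_n$ from Lemma 9(2).

Otherwise, by Lemma 2, the fibre contains exactly one $\rho\in\Pi$. Take $c,x,x'$ from Lemma 10. By Kaplansky's theorem, we may assume that the entries of $c$ are linear combinations of the $U(Y\psi)$, $Y\in\mathcal Y_\rho$. Replace each $U(Y\psi)$ by $(e^{iY/\sqrt n})^{\otimes n}$ to obtain a row $\tilde c_n$, and put $c_n=\kappa(\tilde c_n\tilde c_n^\dagger)\tilde c_n$. This is a row contraction. By Lemma 7(b,c), it has a symbol, whose value at $\rho$ acts as $c$ on $\mathcal F(\mathfrak h_\rho)$.

Inequalities (6) survive if we apply to all entries of $x$ and $x'$ a projection that commutes with $\mathcal E$ and fixes $\Omega$. We use this twice.

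At $\rho$, use the projection onto the closure of $\mathcal EP_{b'}\Omega+\mathcal E(1-P_{b'})\Omega$. Afterwards the entries of $x$ lie in the closure of $\mathcal EP_{b'}\Omega$. The vector $P_{b'}\Omega$ is a limit of vectors $f(L)\Omega$ as in Lemma 9(1). So these entries can be approximated by values at $\rho$ of cheap symbols. The entries of $x'$ can be approximated by values of symbols too, because each $z\in\mathfrak h_\rho$ has the form $Z'\sqrt\rho$ with $Z'\in\mathfrak h$. This gives a triple that is good at $\rho$.

At another point $\rho'$ of the fibre, use the projection onto the closure of $\mathcal E\Omega$. After a small perturbation, (6) holds with $x=\mathbf a(\rho)\Omega$ and $x'=\mathbf a'(\rho)\Omega$, where $a_n,a_n'$ are columns of linear combinations of the $(e^{iY/\sqrt n})^{\otimes n}$, $Y\in\mathcal Y_\rho$. The three norms in (6) are now determined by the inner products

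$$\langle YV\sqrt\rho,\,Y'V\sqrt\rho\rangle=\operatorname{tr}\tau YY'.$$

These do not change when $\rho$ is replaced by $\rho'$. Since $\rho'\notin\Pi$, Lemma 9(2) gives a cheap $Z_n$ with $\mathbf Z(\rho')=\Omega$. The triple $(c_n,a_nZ_n,a_n'V^{\otimes n})$ is good at $\rho'$.

**Step 2: patching.** For a fixed row, conditions (6) are convex in the two columns. Cover $\mathcal D(A)$ by the complement of the fibre and by finitely many open sets on which triples from Step 1 are good. Apply Lemma 7(e), and discard the $\chi_k$ assigned to the complement. The remaining ones sum to $1$ near the fibre. If $X_n^k,X_n'^k$ are the columns belonging to $\chi_k$, then

$$\Big(c_n,\ \sum_kX_n^k\chi_{k,n},\ \sum_kX_n'^k\chi_{k,n}\Big)$$

is good on a neighborhood of the fibre. By compactness, it is good on the preimage under $\mathcal N^c$ of an open set $\mathcal U_\tau\ni\tau$.

Next apply Lemma 7(f) to the cover of $\mathcal D(E)$ by the $\mathcal U_\tau$ and the complement of $\mathcal N^c(\mathcal D(A))$. Discard the $g_k$ assigned to that complement, and let $(c_n^k,X_n^k,X_n'^k)$ now denote the triple belonging to $g_k$. Concatenate:

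$$c_n=(g_{k,n}c_n^k)_k,\qquad X_n=(g_{k,n}^\dagger X_n^k)_k,\qquad X_n'=(g_{k,n}^\dagger X_n'^k)_k .$$

Then $c_nc_n^\dagger\le1$. At each $\rho$, the squared norms of the columns and the residual vector in (6) are convex combinations, with weights $g_k^2$, of those of good triples. So this triple is good everywhere.

**Step 3: the channel.** Put $V_n'=c_n(X_n\oplus X_n')$. By Lemma 7(a), for large $n$,

$$\|X_n\|^2\le1+\eta,\qquad\|X_n'\|^2\le\Psi(b')+\eta,\qquad\|V^{\otimes n}-V_n'\|\le\eta .$$

Let $\tilde{\mathcal N}_n$ apply $X_n/\sqrt{1+\eta}$, trace out the environment and the column index, and output a fixed state with the remaining probability. The last part adds at most $1$ to the cost. Hence the cost is at most $e^{nC+b\sqrt n}$ for large $n$.

Let $\phi$ be a pure input with reference, and let $0\le T\le1$ act on the reference and the output. Since $c_n$ is a contraction that commutes with $T$,

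$$
\begin{aligned}
\|\sqrt TV^{\otimes n}\phi\|^2&\le\|\sqrt TV_n'\phi\|^2+2\eta\\
&\le\|\sqrt TX_n\phi\|^2+\|X_n'\phi\|^2+2\eta\\
&\le\operatorname{tr}T\tilde{\mathcal N}_n(\phi)+\Psi(b')+4\eta .
\end{aligned}
$$

Thus the distortion is at most $\Psi(b')+4\eta$, and $\eta$ was arbitrary. ∎

### 3.2 Converse for the Meta-Converse

**Proposition 11.** *For all $b<b''$,*

$$\liminf_{n\to\infty}\epsilon^{\rm MC}(e^{nC+b\sqrt n},\mathcal N^{\otimes n})\ge\Psi(b'').$$

Fix $\rho\in\Pi$. We only use inputs on $A_\rho^{\otimes n}$, so we may take $A=A_\rho$ and $E=E_\rho$. We apply Lemma 7 with a one-dimensional input space, the unit vector $\psi\in RBE$ playing the role of the isometry. Symbols are then single vectors and operators. The one-particle space splits as

$$\psi^\perp=\mathfrak h_{\rm in}\oplus\mathfrak h_\rho,\qquad\mathfrak h_{\rm in}=\{V\Theta:\operatorname{tr}\sqrt\rho\,\Theta=0\},$$

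and the Fock space is $\mathcal F(\mathfrak h_{\rm in})\otimes\mathcal F(\mathfrak h_\rho)$. The next lemma shows that each field allowed in (4) can be measured on $RB$, up to a field of the input modes.

**Lemma 12.** *For each $h\in\mathcal K_\rho'$, there are Hermitian operators $O_h$ on $RB$ and $\Theta_h$ on $A$ with $O_h\psi=iV\Theta_h+h$ and $iV\Theta_h\in\mathfrak h_{\rm in}$.*

*Proof.* On Hermitian operators $Y$ on $E$, the functional $\operatorname{Im}\langle Y\psi,h\rangle$ vanishes whenever $V^\dagger YV=0$. So it equals $-\operatorname{tr}[V^\dagger YV\Xi]$ for some Hermitian $\Xi$. Taking $Y=1$ gives $\operatorname{tr}\Xi=0$.

Let $\Theta_h$ be the Hermitian solution of $\Theta\sqrt\rho+\sqrt\rho\,\Theta=2\Xi$. Then $\operatorname{tr}\sqrt\rho\,\Theta_h=0$. The vector $z=iV\Theta_h+h$ satisfies $\operatorname{Im}\langle Y\psi,z\rangle=0$ for every Hermitian $Y$.

View $\psi$ and $z$ as matrices from $E$ to $RB$. The last condition says that $\psi^\dagger z$ is Hermitian. The matrix $\psi$ is injective, with left inverse $p=(\psi^\dagger\psi)^{-1}\psi^\dagger$. Hence $O_h=zp+p^\dagger z^\dagger-p^\dagger z^\dagger\psi p$ is Hermitian, and $O_h\psi=z$. ∎

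*Proof of Proposition 11.* Let $\tilde{\mathcal N}_n$ be channels whose Choi operators are at most $e^{nC+b\sqrt n}\,1\otimes\sigma_n$, for arbitrary states $\sigma_n$. Fix $\eta>0$ and $b_1\in(b,b'')$.

By (4), there are a test $T$, a number $s>\|P_{b''}TP_{b''}\|$ and a cutoff $r>b''$ such that $D=\sqrt T\,P_r$ satisfies

$$\|D\Omega\|^2>s+\Psi_\rho(b'')-\eta. \tag{7}$$

Choose $g\in C_c^\infty$ with $0\le g\le1$, support in $[b_1,\infty)$, and $g=1$ on $[b'',r]$. Put $\Lambda=1-g(L)$. Then $\|D\Lambda\|\le\|\sqrt TP_{b''}\|\le\sqrt s$.

**Step 1: a filter for the information density.** Let $\omega_n$ be $\omega$ plus $1/n$ times the projection onto its kernel, and define

$$F_n=\int\hat g(t)\,e^{-itC\sqrt n}\big(\omega_n^{it/\sqrt n}\gamma^{-it/\sqrt n}\big)^{\otimes n}dt .$$

The means of $\log\omega$ and $\log\gamma$ in $\psi$ differ by $C$. The vectors $(\log\omega)\psi$ and $(\log\gamma)\psi$ have a real inner product. So by Lemma 7(b,c), the unitary in the integrand has symbol $1\otimes U(tw_\rho)$; the kernel term is covered by the second part of (c). By (d), $F_n\rightsquigarrow1\otimes g(L)$.

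Let $(p_j,e_j)$ and $(q_k,f_k)$ be the eigenpairs of $\omega_n^{\otimes n}$ and $\gamma^{\otimes n}$. Then

$$\operatorname{tr}F_n\gamma^{\otimes n}F_n^\dagger=\sum_{j,k}g\Big(\frac{\log(p_j/q_k)-nC}{\sqrt n}\Big)^2q_k|\langle e_j,f_k\rangle|^2\le e^{-nC-b_1\sqrt n+|R||B|}. \tag{8}$$

To handle $\sigma_n$, let $\sigma_n'$ be its pinching with respect to $\sigma^{\otimes n}$, and let $\Gamma_n$ be the projection $\{\sigma_n'\le e^{n^{1/4}}\sigma^{\otimes n}\}$. The pinching inequality and Markov's inequality give

$$\Gamma_n\sigma_n\Gamma_n\le(n+1)^{|B|}e^{n^{1/4}}\sigma^{\otimes n},\qquad\operatorname{tr}\sigma^{\otimes n}(1-\Gamma_n)\le e^{-n^{1/4}}. \tag{9}$$

An elementary sequence has bounded norm, and its normalized marginal on $B^{\otimes n}$ is $\varsigma_n^{\otimes n}$ with $\varsigma_n=\sigma+O(n^{-1/2})$. Since $\sigma>0$, we have $\operatorname{tr}\varsigma_n^2\sigma^{-1}=1+O(1/n)$. By Cauchy–Schwarz,

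$$\big(\operatorname{tr}\varsigma_n^{\otimes n}(1-\Gamma_n)\big)^2\le(\operatorname{tr}\varsigma_n^2\sigma^{-1})^n\,e^{-n^{1/4}}\to0 .$$

Thus $\Gamma_n\rightsquigarrow1$, and $G_n=F_n\Gamma_n\rightsquigarrow1\otimes g(L)$.

**Step 2: the test.** For bounded operators $d$ and $\ell$, define

$$\mathsf C(d,\ell)=\kappa(d_1\ell\ell^\dagger d_1^\dagger/s)\,d_1,\qquad d_1=\kappa(dd^\dagger)d .$$

We always have $\|\mathsf C(d,\ell)\|\le1$ and $\|\mathsf C(d,\ell)\ell\|\le\sqrt s$. Also $\mathsf C(D,\Lambda)=D$.

By Araki's and Kaplansky's theorems, $D$ is a strong\* limit of contractions $d=\sum_l\alpha_lU(h_l)$ with $h_l\in\mathcal K_\rho'$. Continuous functional calculus is strongly continuous on bounded sets of self-adjoint operators. So we can fix $d$ such that (7) holds with $\mathsf C(d,\Lambda)$ in place of $D$. Using Lemma 12, put

$$d_n=\sum_l\alpha_l(e^{iO_{h_l}/\sqrt n})^{\otimes n}\ \rightsquigarrow\ \tilde d=\sum_l\alpha_l\,U(iV\Theta_{h_l})\otimes U(h_l).$$

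The contraction $D_n=\mathsf C(d_n,1-G_n)$ acts on $(RB)^{\otimes n}$ and has symbol $\tilde D=\mathsf C(\tilde d,1\otimes\Lambda)$.

**Step 3: the input.** The vectors $iV\Theta_{h_l}$ have real inner products. In a suitable Schrödinger representation of $\mathcal F(\mathfrak h_{\rm in})$, all the fields $\varphi(iV\Theta_{h_l})$ are therefore linear functions of position. Unit wave functions $\zeta_m$ concentrating at the origin satisfy $U(iV\Theta_{h_l})\zeta_m-\zeta_m\to0$.

Hence $\tilde d(\zeta_m\otimes y)-\zeta_m\otimes dy\to0$ for every $y$, and likewise for the adjoints. This property passes to products and to uniform limits. It follows that $\|\tilde D(\zeta_m\otimes\Omega)\|\to\|\mathsf C(d,\Lambda)\Omega\|$. So some unit vector $\zeta$ satisfies

$$\|\tilde D(\zeta\otimes\Omega)\|^2>s+\Psi_\rho(b'')-\eta. \tag{10}$$

The vectors $VH\sqrt\rho$, with $H$ Hermitian and $\operatorname{tr}\rho H=0$, span $\mathfrak h_{\rm in}$ over $\mathbb C$. By density, we may take $\zeta=\sum_l\beta_lU(VH_l\sqrt\rho)\Omega$. Define the input

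$$\phi_n=a_n\sqrt\rho^{\,\otimes n},\qquad a_n=\sum_l\beta_l(e^{iH_l/\sqrt n})^{\otimes n},$$

viewed as a vector in $(RA)^{\otimes n}$. Each term of $V^{\otimes n}\phi_n$ is elementary, and $V^{\otimes n}\phi_n\rightsquigarrow\zeta\otimes\Omega$. In particular $\|\phi_n\|\to1$. The marginal of $\phi_n$ on the reference is at most $\beta^2(\rho^T)^{\otimes n}$, where $\beta=\sum_l|\beta_l|$.

**Step 4: comparison.** The simulated output $\tilde\omega_n=\tilde{\mathcal N}_n(\phi_n)$ satisfies

$$\tilde\omega_n\le\beta^2e^{nC+b\sqrt n}(\rho^T)^{\otimes n}\otimes\sigma_n .$$

Since $b_1>b$, (8) and (9) give $\operatorname{tr}G_n\tilde\omega_nG_n^\dagger\to0$. Therefore

$$\|D_n\tilde\omega_n^{1/2}\|_2\le\|D_n(1-G_n)\|\,\|\phi_n\|+\|G_n\tilde\omega_n^{1/2}\|_2\le\sqrt s+o(1).$$

So the test $D_n^\dagger D_n$ accepts the simulated output with probability at most $s+o(1)$. By Lemma 7(a), its acceptance probability on the true output tends to the left side of (10). The distortion is thus at least $\Psi_\rho(b'')-\eta$ for large $n$. Let $\eta\to0$ and take the supremum over $\rho$. ∎

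## 4 Second-Order Asymptotics in the Entanglement-Assisted Scenario

It remains to round. We use the achievability bound of Cao, Jain and Tomamichel, in its unsmoothed form.

**Theorem 13** ([6], special case). *Let $\delta\in(0,\frac12)$. A channel of cost at most $\lambda$ has an entanglement-assisted simulation of size $\lceil\lambda/\delta^2\rceil$ whose output is within purified distance $2\delta$ of the true output, for every input with reference.*

Trace distance is at most purified distance, so the triangle inequality gives

$$\epsilon^{\rm EA}(\lceil\lambda/\delta^2\rceil,\mathcal N)\le\epsilon^{\rm MC}(\lambda,\mathcal N)+2\delta. \tag{11}$$

**Theorem 14.** *Let $\mathcal N$ be a finite-dimensional channel with $C>0$. Let $b\neq0$, or let $b=0$ and $\inf_\Pi v_\rho>0$. Then*

$$\lim_{n\to\infty}\epsilon^{\rm EA}\big(\lfloor e^{nC+b\sqrt n}\rfloor,\mathcal N^{\otimes n}\big)=\lim_{n\to\infty}\epsilon^{\rm NS}\big(\lfloor e^{nC+b\sqrt n}\rfloor,\mathcal N^{\otimes n}\big)=\Psi(b).$$

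*Proof.* By Propositions 1 and 11, both lower limits are at least $\Psi(b'')$ for every $b''>b$.

For $b'<b_0<b$, apply (11) to $\mathcal N^{\otimes n}$ with $\lambda=e^{nC+b_0\sqrt n}$ and $\delta=1/n$. For large $n$, the resulting size is at most $\lfloor e^{nC+b\sqrt n}\rfloor$. By Propositions 1 and 8, both upper limits are at most $\Psi(b')$. Finally, $\Psi$ is continuous at $b$ by Proposition 4. ∎

Let $M_n^\star(\epsilon)$ be the least size that achieves distortion at most $\epsilon$, in either scenario.

**Corollary 15.** *Let $\epsilon\in(0,1)$ be a value that $\Psi$ takes at most once. This excludes at most countably many $\epsilon$. Then*

$$\log M_n^\star(\epsilon)=nC+b_\epsilon\sqrt n+o(\sqrt n),\qquad b_\epsilon=\inf\{b:\Psi(b)\le\epsilon\}.$$

*Suppose that $\Pi=\{\rho\}$ and $v_\rho>0$. If $\mathcal N$ is extreme, then $b_\epsilon=-\sqrt{v_\rho}\,\Phi^{-1}(\epsilon^2)$ for every $\epsilon$. If $\omega$ commutes with $\gamma$, then $b_\epsilon=-\sqrt{v_\rho}\,\Phi^{-1}(\epsilon)$ for every $\epsilon$.*

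*Proof.* A monotone function takes at most countably many values more than once. For the other values, $\Psi(b)<\epsilon$ when $b>b_\epsilon$, and $\Psi(b)>\epsilon$ when $b<b_\epsilon$. Apply Theorem 14 at nonzero $b$ on each side of $b_\epsilon$. The two formulas follow from Proposition 4. ∎

## 5 Conclusion

We found the limiting diamond distortion of quantum channel simulation at second order, with no assumption on the rank or uniqueness of the optimal input. Expanding the meta-converse and rounding gives the same limit for entanglement and non-signaling assistance. The classical formula of [4] holds for an optimal input of positive dispersion exactly when the joint output commutes with the product of its marginals. In general, the limit also depends on the fluctuations of the environment that no input can mask.

We have no closed form for (4) between its two extremes. Our proof also gives no rate of convergence, and we have not shown that the exceptional set in Corollary 15 is empty. It would be interesting to settle these points, and to find the third-order term.

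## Appendix A: Proof of Lemma 2

If two distinct maximizers had the same image under $\mathcal N^c$, strict concavity of the entropy would give their midpoint a larger value of $I$. This proves injectivity.

The difference $H(\rho)-H(\mathcal N^c(\rho))$ is the conditional entropy $H(B|E)$, so it is concave. Suppose that $\sigma$ is singular, and mix $\rho$ with a weight $\theta$ of the maximally mixed state. Then $H(B|E)$ falls by at most $O(\theta)$, while the output entropy gains a term of order $\theta\log(1/\theta)$. This contradicts maximality, so $\sigma>0$.

Consider the concave function

$$I_\sigma(\rho')=H(\rho')-H(\mathcal N^c(\rho'))-\operatorname{tr}\mathcal N(\rho')\log\sigma=I(\rho')+D(\mathcal N(\rho')\|\sigma).$$

It satisfies $I_\sigma(\rho)=C$ and $I_\sigma((1-\theta)\rho+\theta\rho')\le C+O(\theta^2)$. By concavity, $I_\sigma\le C$ everywhere.

Put $\rho_1=\rho$. Recursively, let $\rho_j$ maximize $I_\sigma$ among the states orthogonal to $\rho_1,\dots,\rho_{j-1}$, until $A$ is exhausted. Let $C_j\le C$ be the maximum, and let $A_j$ and $E_j$ be the supports of $\rho_j$ and $\tau_j=\mathcal N^c(\rho_j)$.

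Take a state $\pi$ orthogonal to $\rho_1,\dots,\rho_j$, and let $\mu$ be the weight of $\mathcal N^c(\pi)$ on $E_j^\perp$. Pinching with respect to $E_j$ does not decrease entropy, so

$$
\begin{aligned}
H((1-\theta)\rho_j+\theta\pi)&=H(\rho_j)+\theta\log(1/\theta)+O(\theta),\\
H((1-\theta)\tau_j+\theta\mathcal N^c(\pi))&\le H(\tau_j)+\mu\theta\log(1/\theta)+O(\theta).
\end{aligned}
$$

Maximality of $\rho_j$ forces $\mu=1$. Hence the $E_j$ are mutually orthogonal, and $VA_j\subseteq B\otimes E_j$.

Set $\rho^\circ=\bigoplus_j\rho_j$ and $K=\bigoplus_jC_j1_{A_j}$. Both sides of (3) are block diagonal. On $A_j$, equation (3) is the stationarity condition for $I_\sigma$ at $\rho_j$, which is an interior point of $\mathcal D(A_j)$. ∎

## Appendix B: Proof of Proposition 4

Write $w$, $\mathcal K$ and $P$ for $w_\rho$, $\mathcal K_\rho$ and $P_b$.

**Part 1.** The test $T=1-P$ gives $\Psi_\rho(b)\ge q$. Comparing a unit vector $y$ with $Py/\|Py\|$ in trace distance gives

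$$\langle y,Ty\rangle-\|PTP\|\le\|(1-P)y\|, \tag{12}$$

which is trivially true if $Py=0$. With $y=\Omega$, this is the upper bound.

Monotonicity is immediate from (4). The $v_\rho$ are bounded, because $x\log^2x$ is bounded on $[0,1]$. This gives the limits at infinity.

Conjugation by $U(itw)$ preserves $\mathcal W(\mathcal K)'$ and translates $L$ by $2tv_\rho$ in absolute value. It moves the vacuum by at most $|t|\sqrt{v_\rho}$ in trace distance. So for $v_\rho>0$, the function $\Psi_\rho$ is Lipschitz with constant $1/(2\sqrt{v_\rho})$. Near a point $b\neq0$, the two bounds show that the functions $\Psi_\rho$ with small $v_\rho$ are uniformly close to $0$ (if $b>0$) or to $1$ (if $b<0$). The family is therefore equicontinuous at the stated points, and its supremum is continuous there.

**Part 2.** Put $\ell=\log\omega-\log\gamma-C$, so that $w=\ell\psi$. If $w=Y\psi$ with $Y$ Hermitian on $E$, then $\ell\omega$ is Hermitian, so $\omega$ commutes with $\gamma$. Conversely, if they commute, a Schmidt basis that diagonalizes $\ell$ gives $w=Y\psi$ with $Y$ Hermitian. Then $Y\in\mathcal Y_\rho$, because $V^\dagger w=0$. So commutation is equivalent to $w\in\mathcal K$.

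If $w\in\mathcal K$, every test commutes with $P$. Hence $\langle\Omega,T\Omega\rangle\le\|PTP\|+q$.

If $w\notin\mathcal K$, choose $h\in\mathcal K'$ with $\operatorname{Im}\langle w,h\rangle\ne0$. Represent the mode $\mathbb Cw$ on $L^2(\mathbb R)$, with $L$ as the position. On this mode, $U(th)$ is a translation by a nonzero multiple of $t$, times a phase factor that tends to $1$ locally uniformly as $t\to0$. The vacuum wave function is positive, and the other modes contribute a positive factor. So for small $t$ of the right sign, $(1-P)U(th)P$ has nonzero vacuum expectation.

Let $u$ be a scalar multiple of this operator with $\langle\Omega,u\Omega\rangle=1$. The test $T=e^{-\theta(u-u^\dagger)}(1-P)e^{\theta(u-u^\dagger)}$ has

$$\langle\Omega,T\Omega\rangle=q+2\theta+O(\theta^2),\qquad\|PTP\|=O(\theta^2).$$

Thus $\Psi_\rho(b)>q$.

**Part 3.** If $w\perp\mathcal K$, then $\mathcal W(\mathcal K)'$ contains all operators on the mode $\mathbb Cw$. On this mode, put $y=P\Omega/\|P\Omega\|$, and let $T$ project onto the positive eigenvector of $|\Omega\rangle\langle\Omega|-|y\rangle\langle y|$. Then $\|PTP\|=\langle y,Ty\rangle$, and $T$ attains $\sqrt q$.

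Otherwise, choose $k\in\mathcal K$ with $\langle k,w\rangle\neq0$. The fields $\varphi(k)$ and $L$ commute, and they are correlated Gaussians in the vacuum. Let $q_\pm$ be the probabilities of $L>b$ conditioned on the sign of $\varphi(k)$. They are distinct and average to $q$. The sign projections commute with every test. Applying (12) to the two conditional vectors gives

$$\Psi_\rho(b)\le\tfrac12(\sqrt{q_+}+\sqrt{q_-})<\sqrt q .$$

By Choi's criterion [24], $\mathcal N$ is extreme exactly when $V^\dagger YV=0$ implies $Y=0$. In that case $\mathcal K=\{0\}$.

If the Choi operator is positive definite, then $\omega>0$, so $w=Y\psi$ for some operator $Y$ on $E_\rho$. From $V^\dagger w=0$ we get $V^\dagger YV=0$. Splitting $Y$ into Hermitian and anti-Hermitian parts shows that $w\in\mathcal K+i\mathcal K$. As $w\neq0$, it is not orthogonal to $\mathcal K$. ∎

## Appendix C: Proof of Lemma 7

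**(a)** By approximation, it suffices to treat linear combinations of elementary sequences. For two of these, with data $(Z_1',Q_1)$ and $(Z_2',Q_2)$, split $z_{1,n}^\dagger z_{2,n}$ along $VV^\dagger$ and $1-VV^\dagger$. This gives

$$z_{1,n}^\dagger z_{2,n}=1+R_n/n,\qquad R_n\to R_\infty=Q_1^\dagger+Q_2+Z_1'^\dagger Z_2',$$

and $\exp(\operatorname{tr}\rho R_\infty)=\langle\mathbf Z_1(\rho),\mathbf Z_2(\rho)\rangle$.

Let $\rho_n$ be permutation-invariant states, with $m$-site marginals $\rho_n^{(m)}$. Every subsequence has a further subsequence along which all these marginals converge. The limits are consistent and permutation invariant. By the quantum de Finetti theorem [25], they equal $\int\rho^{\otimes m}d\nu(\rho)$ for a probability measure $\nu$. By dominated convergence,

$$\operatorname{tr}\rho_n(1+R_n/n)^{\otimes n}=\sum_m\binom nm n^{-m}\operatorname{tr}\rho_n^{(m)}R_n^{\otimes m}\ \to\ \int e^{\operatorname{tr}\rho R_\infty}d\nu(\rho).$$

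Hence $\operatorname{tr}\rho_nZ_n^\dagger Z_n\to\int\|\mathbf Z(\rho)\|^2d\nu(\rho)$ along this subsequence. The operator $Z_n^\dagger Z_n$ commutes with permutations, so its norm is attained on a permutation-invariant state. This proves the upper bound. The states $\rho^{\otimes n}$ give the lower bound.

**(b)** The algebraic rules follow from the definition. For continuous functions, approximate uniformly by polynomials on an interval that contains all the spectra.

**(c)** Multiplying $z_n$ on the left by $e^{iY/\sqrt n}$ changes its data to

$$\big(Z'+iYV,\ \ Q+iV^\dagger YZ'-\tfrac12V^\dagger Y^2V\big).$$

On symbols, this is the action of $U(YV\sqrt\rho)$. The adjoint corresponds to $-Y$. Multiplying by $u_n$ or $u_n^\dagger$ leaves the data unchanged.

**(d)** Replace $t$ in $Z_{n,t}$ by a step function $[t]$ with finitely many values. By (a) and dominated convergence, the resulting error has upper limit at most

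$$\int|\hat f(t)|\,\max_\rho\|\mathbf Z_t(\rho)-\mathbf Z_{[t]}(\rho)\|\,dt .$$

The same integral bounds the error in the symbols, and it can be made arbitrarily small.

**(e), (f)** For a Hermitian $H$ on $A$ or $E$, let $\bar H_n$ be the average of its $n$ copies. Then $e^{\alpha\bar H_n}=(e^{\alpha H/n})^{\otimes n}$. Multiplying by this operator, on the right for $A$ or on the left for $E$, multiplies symbols by $e^{\alpha x}$. Here $x=\operatorname{tr}\rho H$ in the first case and $x=\operatorname{tr}\mathcal N^c(\rho)H$ in the second. By the Stone–Weierstrass theorem, $\chi(\bar H_n)$ multiplies symbols by $\chi(x)$ for every continuous $\chi$.

Take a Hermitian basis $H^1,\dots,H^d$, and finitely many continuous functions $\xi_j\ge0$ with short supports and $\sum_j\xi_j^2=1$ on an interval containing the spectra. The ordered products

$$\xi_{j_1}(\bar H^1_n)\cdots\xi_{j_d}(\bar H^d_n)$$

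are operators $g_{k,n}$ with $\sum_kg_{k,n}g_{k,n}^\dagger=1$. If the supports are short enough, Lebesgue's number lemma places the support of each corresponding function $g_k$ in one member of the cover. On $E$ this proves (f). On $A$, take $\chi_{k,n}=g_{k,n}g_{k,n}^\dagger$ and $\chi_k=g_k^2$ to obtain (e). ∎
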